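\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathsf{E}}

\begin{document}
\title{Forward-backward multiplicity correlations in pp collisions with string fusion: exact results at any string density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlation of multiplicities in two rapidity windows is treated analytically in the colour string model with fusion, for arbitrary string density and transverse profile. For long strings we bound the correlation coefficient on both sides. The bound proves the conjectured damping by fusion whenever the scaled variance of the number of elementary collisions exceeds $4-2\sqrt2$. For strings of finite length with mixed Poisson statistics we find the coefficient exactly. Damping then holds at every gap if one string emits on average at most $1/\sqrt2$ particles into a window, and this constant is optimal. For a negative binomial number of strings no such restriction is needed. At large transverse momentum, with a power-law distribution of string hardness, the effect changes sign and fusion strengthens the correlation.
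\end{abstract}

\section{Introduction}

Multiplicities in distant rapidity windows are correlated through the sources formed at the start of a collision. In the colour string picture, the strength of this correlation is sensitive to the fusion of overlapping strings \cite{SF}. The expectation that fusion weakens it goes back to \cite{Amelin,BP}. Braun et al.\ \cite{BKPV} call this damping a conjecture and support it by simulations.

The coefficient $b=\Cov(n_F,n_B)/\Var n_F$ has been measured at the LHC as a function of the window width $\delta\eta$, the transverse momentum threshold and the gap \cite{ATLAS,ALICE}. Kovalenko and Vechernin \cite{KV} simulated these three dependences in a model with strings of finite length and fluctuating hardness. They obtained qualitative agreement with the data and a preference for fusion. The effect of fusion was hard to isolate at midrapidity, and $b$ came out too large at high $p_T$. A later simulation by Belokurova and Vechernin \cite{BV} includes short-range correlations.

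The analytic results known to us concern special cases. These are independent strings \cite{BPV}, also with fluctuating end points \cite{BR}, models with two types of emitter \cite{Andronov}, and fusion of infinitely long strings, either into one global cluster or at asymptotically small or large density \cite{VK,V17}. In pp collisions the density is intermediate, inhomogeneous and strongly fluctuating.

Here we determine the effect of fusion on the three dependences studied in \cite{KV}, with no expansion in the density. We prove the damping under explicit conditions and show how it fails outside them.

\section{String fusion model}

We use the emission and fusion rules of \cite{KV} and identify rapidity with pseudorapidity. The transverse plane is divided into cells $c$, and $k_c(\eta)$ strings of cell $c$ cover the point $\eta$. They emit a Poisson number of particles, with mean $\mu_1\sqrt{k_c}$ per unit rapidity. The spectrum is Gaussian: the fraction of particles with $p_T>p$ is $\exp(-p^2/P_c^2)$. Here $P_c^4=\sum_i h_i$, where the hardness $h_i$ is the fourth power of the momentum scale of string $i$.

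For a given configuration the mean multiplicity in the forward window is
\[
X_F=\mu_1\int_F d\eta\sum_c\sqrt{k_c}\;e^{-p^2/P_c^2},
\]
and similarly for the backward one. Hence
\begin{equation}\label{b}
b=\frac{\Cov(X_F,X_B)}{\av{X_F}+\Var X_F}.
\end{equation}
We write
\[
m=\mu_1\delta\eta,\qquad N=\sum_c k_c,\qquad S=\sum_c\sqrt{k_c},\qquad
f=\frac{\av S}{\av N},\qquad Q=\frac{b}{1-b},
\]
and $\omega_Y=\Var Y/\av Y$. Thus $f\le1$ is the factor by which fusion reduces the multiplicity. The values $b_0$ and $Q_0$ refer to the same strings and the same $\mu_1$ without fusion. We assume $\omega_N<\infty$ and take $p=0$ unless stated otherwise. Two ensembles are considered.

\emph{Ensemble A (long strings).} Every contributing string covers both windows. There are $M$ elementary collisions, with an arbitrary distribution of $M$. Each produces $s$ strings, so $N=sM$. The string positions of different collisions are independent, with a common law that does not depend on $M$. Within a collision they may be correlated in any way. A dipole collision has $s=2$. If all positions are independent and identically distributed, one may take $s=1$ even when $N$ is always even. In this ensemble $X_F=X_B$, and (\ref{b}) takes the familiar form \cite{BPV}
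\begin{equation}\label{Q}
Q=m\,\omega_S,\qquad Q_0=m\,\omega_N .
\end{equation}

\emph{Ensemble B (finite strings).} Given an activity $\tau$, set for example by the impact parameter, the strings form a Poisson process. Within the observed range, the mean number of strings of cell $c$ covering both $\eta$ and $\eta'$ is $\lambda_c\,\rho(|\eta-\eta'|)$. Here $\lambda_c=\tau a_c$, $\sum_ca_c=1$ and $\rho(0)=1$. The function $\rho$ is non-increasing because strings are intervals. The activity is averaged with a positive weight $W(d\tau)$. We do not require $W$ to be normalised, which allows for the removal of empty events. We assume $\omega_N\ge1$, which is automatic for normalised $W$.

In both ensembles the transverse profile is arbitrary, but its shape is the same in all events. This is the case for the overlap of two Gaussian parton densities at any impact parameter.

We shall use a standard single-crossing argument.

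\begin{lemma}\label{cross}
Let $u,v\ge0$ be non-decreasing functions with $u/v$ non-increasing. If $\int u=\int v$ for a positive measure, then $\int u^2\le\int v^2$.
\end{lemma}
\begin{proof}
The difference $u-v$ changes sign at most once, from plus to minus, and $u+v$ is non-decreasing. So $(u-v)(u+v-c)\le0$ for a suitable constant $c$. Integration gives the claim.
\end{proof}

\section{Results}

\subsection*{Window width at midrapidity}

\begin{theorem}\label{T1}
Let $\kappa=4-2\sqrt2\simeq1.17$. In ensemble A,
\begin{equation}\label{bounds}
\av{n_F}\left(\frac{\av N}{\av{\sqrt N}^2}-1\right)\;\le\;Q\;\le\;f\,Q_0+s\kappa\,m\,(1-f).
\end{equation}
In particular, if $\omega_M>\kappa$ and $f<1$, then $b<b_0$ for every window width. The lower bound is attained, and $\kappa$ cannot be replaced by a number below $1$.
\end{theorem}

\begin{proof}
Fix $M\ge1$. Choose one string of the first collision uniformly at random. Let its cell contain $k$ strings, of which $j\ge1$ come from the first collision. Put
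\[
w=\frac1{\sqrt k},\qquad t=\frac{\sqrt k-\sqrt{k-j}}{j}=\frac1{\sqrt k+\sqrt{k-j}},\qquad \phi_M=\E w .
\]
Since $S$ is the sum of $k^{-1/2}$ over all strings, $g(M)\equiv\E(S|M)=N\phi_M$.

Let $S'$ be the value of $S$ with the first collision removed. Then $S-S'$ is $s$ times the average of $t$ over the choice of string. The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent variables by the sum of its mean variances with respect to each variable alone. Since $S'$ does not depend on the first collision, it gives
\[
\Var(S|M)\le M\Var(S-S')\le Ms^2\Var t .
\]

Let $d=\sqrt k-\sqrt{k-1}$. Then $d\le t\le w\le 1$ and $w=2d/(1+d^2)$, so
\[
(1-t)^2\le(1-d)^2=(1+d^2)(1-w)\le\kappa(1-w).
\]
The last step uses $d\le\sqrt2-1$ for $k\ge2$; for $k=1$ all terms vanish. Take an independent copy $(t',w')$. If $t\ge t'$, then $0\le t-t'\le w(1-t')$, whence $(t-t')^2\le\kappa w(1-w')$. For either order, therefore,
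\[
(t-t')^2\le\kappa\,[\,w(1-w')+w'(1-w)\,].
\]
Averaging gives $\Var t\le\kappa\phi_M(1-\phi_M)$. Now $\av{N\phi_M}=f\av N$, and $\av{N\phi_M^2}\ge f^2\av N$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{geom}
\av{\Var(S|M)}\le s\kappa f(1-f)\av N .
\end{equation}

Adding a collision cannot decrease $k$, so $\phi_M$ is non-increasing. Lemma~\ref{cross} with $u=g$ and $v=fN$ gives $\Var g\le f^2\Var N$. Adding (\ref{geom}) and dividing by $\av S$, we obtain
\begin{equation}\label{omega}
\omega_S\le f\omega_N+s\kappa(1-f).
\end{equation}
This is the upper bound. The damping follows since $\omega_N=s\omega_M$.

For the lower bound, note that $k_c/M$ is the mean of the $M$ analogous ratios obtained by leaving out one collision. Concavity of the square root then shows that $g(M)/\sqrt M$ is non-decreasing. Lemma~\ref{cross} with $u=\sqrt N\av S/\av{\sqrt N}$ and $v=g$ gives
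\[
\av{S^2}\ge\av{g^2}\ge\av S^2\av N/\av{\sqrt N}^2 .
\]
Equality holds when all strings lie in one cell.

Finally, let each collision with probability $f_*\in(0,1)$ scatter its strings over very many cells, and otherwise place them in one central cell. In the limit of infinitely many cells, $S=N'+\sqrt{N-N'}$, where $N'$ counts the scattered strings. Let $\av N\to\infty$ at fixed $\omega_N$. The second term has mean $O(\av N^{1/2})$ and bounded variance, because $\Var\sqrt Y\le\omega_Y$. Hence $f\to f_*$ and $\omega_S\to f_*\omega_N+s(1-f_*)$. No constant below $1$ is therefore possible, and for $\omega_M<1$ fusion can raise $b$.
\end{proof}

The proof also applies to overlapping discs of area $\sigma$. One replaces $\sum_c$ by $\int d^2x/\sigma$, and the cell of the chosen string by a random point of its disc.

The lower bound shows that fusion cannot stop the growth of $b$ with energy. If $\av{n_F}\to\infty$ while the relative variance of $\sqrt N$ stays away from zero, then $b\to1$. After division by $\av{n_F}$, both bounds are independent of $\mu_1$, so they also constrain models in which $\mu_1$ is refitted.

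By (\ref{omega}), the condition $\omega_S>s\kappa$ is also sufficient for damping, and it can be estimated from data. ALICE describes adjacent windows by $Q=\alpha\,\delta\eta/1.6$, with $\alpha=2.03$, $3.25$ and $4.42$ at $0.9$, $2.76$ and $7$~TeV \cite{ALICE}. Neglect short-range effects, as in \cite{KV}, and absorb the $p_T$ acceptance into $\mu_1=0.41$, as in \cite{BV}. Then $\omega_S\approx3.1$, $5.0$ and $6.7$, all above $2\kappa\simeq2.34$.

\subsection*{Transverse momentum threshold}

Let $\bar n(p)$ be the mean multiplicity in one window above the threshold $p$.

\begin{theorem}\label{T2}
(a) For any joint distribution of the number, positions and hardness of long strings, with or without fusion,
\begin{equation}\label{floor}
Q(p)\ge m\,\frac{\bar n(\sqrt2\,p)}{\bar n(p)}-\bar n(p).
\end{equation}
(b) In ensemble A, let $N$ have finite moments of all orders. Let the $h_i$ be independent of each other and of the string number and positions, with a common law such that $\Pr(h>x)\sim Cx^{-\nu/4}$, where $C,\nu>0$. Then
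\begin{equation}\label{rev}
\lim_{p\to\infty}Q_0=2^{-\nu/2}m,\qquad
\lim_{p\to\infty}\frac{Q}{Q_0}=\frac{\av{\sum_ck_c^2}}{\av{\sum_ck_c^{3/2}}}\ge\frac1f .
\end{equation}
\end{theorem}

\begin{proof}
Put $X(p)=X_F=X_B$, so that $Q=\av{X^2}/\bar n-\bar n$. Keeping only the diagonal terms of the square gives
\[
X(p)^2\ge m^2\sum_ck_c\,e^{-2p^2/P_c^2}\ge m\,X(\sqrt2\,p).
\]
This proves (a).

For (b), let $H_k=h_1+\dots+h_k$, and let $\xi$ be an independent exponential variable of mean one. The mean acceptance of a cluster of $k$ strings is
\[
L_k(p)=\E\,e^{-p^2/\sqrt{H_k}}=\Pr(H_k>p^4/\xi^2).
\]
Power tails add under convolution \cite{Feller}, so $x^{\nu/4}\Pr(H_k>x)\to kC$. Also $\Pr(H_k>x)\le k\Pr(h>x/k)\le C'k^{1+\nu/4}x^{-\nu/4}$ for all $x>0$. By dominated convergence,
\[
p^\nu L_k(p)\to kK,\qquad K=C\,\Gamma(1+\nu/2),
\]
and $p^\nu L_k(p)\le\mathrm{const}\cdot k^{1+\nu/4}$. This bound and the moment assumption allow us to average over configurations. Different cells have independent hardness, so the off-diagonal terms of $\av{X^2}$ are $O(p^{-2\nu})$. Therefore
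\[
p^\nu\av X\to mK\Big\langle\sum_ck_c^{3/2}\Big\rangle,\qquad
p^\nu\av{X^2}\to2^{-\nu/2}m^2K\Big\langle\sum_ck_c^{2}\Big\rangle .
\]
Without fusion both sums are replaced by $N$. This gives the two limits. The inequality in (\ref{rev}) holds because $\ln\av{\sum_ck_c^{\,q}}$ is convex in $q>0$, so its increment over $[\frac32,2]$ is at least that over $[\frac12,1]$.
\end{proof}

Under the assumptions of (b), with $\omega_M>\kappa$ and $f<1$, the curves $b(p)$ and $b_0(p)$ must cross. Fusion damps the correlation of all particles and enhances that of the hardest ones.

Part (a) bears on the excess at high $p_T$ found in \cite{KV}. If long Gaussian emitters produce a spectrum $\bar n\propto p^{-\nu}$ at large $p$, then $\liminf Q\ge2^{-\nu/2}m$. The correlation survives although the multiplicity tends to zero, because one hard string feeds both windows. No choice of string radius or string number distribution removes this floor. We do not compare it numerically with \cite{ATLAS}, where events are required to contain two particles above the threshold.

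\subsection*{Gap between the windows}

Let $\psi(\lambda)=\E\sqrt k$ for a Poisson variable $k$ of mean $\lambda$. In ensemble B put $g(\tau)=\sum_c\psi(\lambda_c)$ and $[u]=\int dW\sum_cu(\lambda_c)$. Then $\av N=[\lambda]$ and $\av S=[\psi]$. Define
\[
V_0=\int g^2\,dW-\av S^2,\qquad V_j=\frac1{j!}\big[\lambda^j(\psi^{(j)})^2\big]\ge0\quad(j\ge1).
\]
Let $I_j$ be the average of $\rho^j(|\eta-\eta'|)$ over two points of the same window, and $J_j$ the average over points of different windows. Put $r=J_1/I_1$.

\begin{theorem}\label{T3}
In ensemble B,
\begin{equation}\label{exact}
b=\frac{m\big(V_0+\sum_{j\ge1}V_jJ_j\big)}{\av S+m\big(V_0+\sum_{j\ge1}V_jI_j\big)},\qquad
b_0=\frac{m(\omega_N-1+J_1)}{1+m(\omega_N-1+I_1)} .
\end{equation}
The coefficient $b$ is a non-increasing function of the gap. Moreover:

(a) $b\le b_0$ whenever $\sqrt2\,m\,(b_0-r)\le b_0$. In particular, $b\le b_0$ at every gap if $m\le1/\sqrt2$.

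(b) For every $m>1/\sqrt2$ there are an ensemble and a gap with $b>b_0$.

(c) If $W$ is a gamma distribution, so that $N$ is negative binomial, then $b\le b_0$ for all widths and gaps.
\end{theorem}

We first derive (\ref{exact}), then prove two lemmas, and then deduce (a)--(c).

With $d\sigma=t^{-3/2}dt/(2\sqrt\pi)$ on $t>0$ and $u=1-e^{-t}$, one has
\[
\sqrt k=\int(1-e^{-tk})\,d\sigma,\qquad \psi(\lambda)=\int(1-e^{-\lambda u})\,d\sigma .
\]
At fixed $\tau$, the occupancies $k,k'$ of one cell at two rapidities share a Poisson part of mean $\lambda\rho$. Each also has an independent Poisson part of mean $\lambda(1-\rho)$. It follows that
\begin{equation}\label{C}
\begin{split}
C(\lambda,\rho)\equiv\Cov(\sqrt k,\sqrt{k'})
&=\iint e^{-\lambda(u+u')}\big(e^{\lambda\rho uu'}-1\big)\,d\sigma\,d\sigma'\\
&=\sum_{j\ge1}\frac{(\lambda\rho)^j}{j!}\,\psi^{(j)}(\lambda)^2 .
\end{split}
\end{equation}
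All terms are positive, which justifies the expansion. It is an instance of the Charlier expansion of the bivariate Poisson law \cite{Campbell}. Cells are independent at fixed $\tau$, so
\[
\Cov\big(S(\eta),S(\eta')\big)=V_0+\sum_{j\ge1}V_j\rho^j .
\]
Inserting this in (\ref{b}) gives $b$. Without fusion the covariance is $\av N(\omega_N-1+\rho)$, which gives $b_0$. Only the $J_j$ depend on the gap, and they do not increase with it.

As a check, take fixed $\tau$, a uniform profile and $\rho=1$. Then $Q=m(\lambda-\psi^2)/\psi$, which behaves as $m/(4\sqrt\lambda)$ at large $\lambda$, in agreement with \cite{VK}.

\begin{lemma}\label{ratio}
The ratio $J_\alpha/I_\alpha$ is non-increasing in the real exponent $\alpha\ge0$. In particular, $r\le1$ and $J_\alpha\le rI_\alpha$ for $\alpha\ge1$.
\end{lemma}
\begin{proof}
Let $q_I$ and $q_J$ be the densities of $|\eta-\eta'|$ in the two averages. The first decreases on $[0,\delta\eta]$ and vanishes beyond. The second is triangular with its peak at or beyond $\delta\eta$. Hence $q_J(x)q_I(y)\ge q_J(y)q_I(x)$ for $x>y$. For $\alpha>\beta$, the difference $J_\alpha I_\beta-J_\beta I_\alpha$ equals
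\[
\iint_{x>y}\big\{\rho^\alpha(x)\rho^\beta(y)-\rho^\beta(x)\rho^\alpha(y)\big\}
\big\{q_J(x)q_I(y)-q_J(y)q_I(x)\big\}\,dx\,dy .
\]
The first factor is non-positive and the second is non-negative.
\end{proof}

\begin{lemma}\label{key}
Let $\phi=\psi/\lambda=\E(k+1)^{-1/2}$. For $\lambda>0$ and $0\le\rho\le1$,
\[
0\le\lambda\phi^2\rho-C(\lambda,\rho)\le\sqrt2\,\lambda\phi(1-\phi).
\]
\end{lemma}
\begin{proof}
The middle expression vanishes at $\rho=0$. We first show that it is non-decreasing in $\rho$. Put $\Delta_k=\sqrt{k+1}-\sqrt k=\int ue^{-tk}d\sigma$. By (\ref{C}),
\[
\partial_\rho C(\lambda,\rho)\le\partial_\rho C(\lambda,1)=\lambda\,\E\Delta_k^2 ,
\]
so it is enough to show $\E\Delta_k^2\le\phi^2$.

For $\lambda\le2$ put $z=e^{-\lambda}$. From $k+1\le2^k$ we get $\phi^2\ge z^{2-\sqrt2}$, while $\E\Delta_k^2\le z+(3-2\sqrt2)(1-z)$. The first bound is concave in $z$ and the second is linear. They agree at $z=1$. At $z=e^{-2}$ the first exceeds $0.30$ and the second is below $0.29$. This settles $\lambda\le2$.

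For $\lambda\ge2$ we use $(k+1)\Delta_k^2\le2(\sqrt2-1)^2<0.35$ for $k\ge1$, and $\E(k+1)^{-1}\le1/\lambda$. They give
\[
(1+\lambda)\,\E\Delta_k^2\le(1+\lambda)(e^{-\lambda}+0.35/\lambda)\le3e^{-2}+0.525<1 .
\]
Since $\phi^2\ge1/(1+\lambda)$ by Jensen's inequality, the monotonicity follows.

It remains to prove the upper bound at $\rho=1$, where $C=\lambda-\lambda^2\phi^2$. There it is equivalent to
\begin{equation}\label{ode}
\lambda\le\phi^{-2}+\sqrt2\,\phi^{-1}-1-\sqrt2 .
\end{equation}
Both sides vanish at $\lambda=0$. The derivative of the right side is $-\phi'/H(\phi)$, where $H(w)=w^3/(2+\sqrt2\,w)$. With $w_k=(k+1)^{-1/2}$,
\[
w_k-w_{k+1}=\frac{w_k^3}{1+w_k^2+\sqrt{1+w_k^2}}\ge H(w_k).
\]
Indeed, the denominator is convex in $w$ and equals $2+\sqrt2\,w$ at $w=0$ and $w=1$. The function $H$ is convex, since
\[
H''=\frac{4w(6+3\sqrt2\,w+w^2)}{(2+\sqrt2\,w)^3}.
\]
Hence $-\phi'=\E(w_k-w_{k+1})\ge H(\phi)$, which proves (\ref{ode}).
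\end{proof}

\begin{proof}[Proof of (a)--(c)]
Put
\[
A=\frac{mV_0}{\av S},\qquad D=\frac m{\av S}\sum_{j\ge1}V_jI_j,\qquad A_0=m(\omega_N-1),\qquad D_0=mI_1 .
\]
By (\ref{exact}) and Lemma~\ref{ratio},
\begin{equation}\label{AD}
b\le\frac{A+rD}{1+A+D},\qquad b_0=\frac{A_0+rD_0}{1+A_0+D_0}.
\end{equation}
The ratio $g/\tau=\sum_ca_c\phi(\lambda_c)$ is non-increasing. Lemma~\ref{cross} with $u=g$ and $v=f\tau$ gives $V_0\le f^2(\omega_N-1)\av N$, that is, $A\le fA_0$.

Let $G=[\lambda\phi^2]/[\lambda\phi]$. Then $f\le G\le1$, by the Cauchy--Schwarz inequality and $\phi\le1$. Averaging Lemma~\ref{key} gives $GD_0-\sqrt2\,m(1-G)\le D\le GD_0$, and so
\begin{equation}\label{D}
fD_0-\sqrt2\,m(1-f)\le D\le D_0 .
\end{equation}

(a) By (\ref{AD}), it suffices to show $(1-b_0)A+(r-b_0)D\le b_0$. We know that $(1-b_0)A_0+(r-b_0)D_0=b_0$ and $A\le fA_0$. It is therefore enough that
\begin{equation}\label{suff}
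(r-b_0)(D-fD_0)\le(1-f)\,b_0 .
\end{equation}
If $r\ge b_0$, the left side is at most $(1-f)(r-b_0)D_0$, and $(r-b_0)D_0\le b_0$ because $A_0\ge0$. If $r<b_0$, the left side is at most $\sqrt2\,m(b_0-r)(1-f)$ by (\ref{D}). The hypothesis then gives (\ref{suff}).

(b) Take a uniform profile. Let half of the events have $\tau=0$ and the other half have mean occupancy $\lambda$ per cell. Then $f=\phi$ and $A=\phi A_0>0$. Let all strings have length $\ell$, so that $\rho(x)=\max(1-x/\ell,0)$, and let the gap exceed $\ell$. Then $J_j=0$ and $Q=A/(1+D)$. As $\ell/\delta\eta\to\infty$ we have $I_j\to1$, and
\[
\frac Q{Q_0}\to\frac{\phi\,(1+m)}{1+m(1-\lambda\phi^2)/\phi}
=1+\Big(1-\frac1{\sqrt2}\Big)\frac{\sqrt2\,m-1}{1+m}\,\lambda+O(\lambda^2).
\]
Here we used $\phi=1-(1-1/\sqrt2)\lambda+O(\lambda^2)$. For $m>1/\sqrt2$ and small $\lambda$ the limit exceeds one.

(c) A gamma distribution of scale $\theta$ has $\omega_N-1=\theta$. It obeys the Poincar\'e inequality $\Var g\le\theta\int\tau g'^2\,dW$, which follows from the expansion in Laguerre polynomials \cite{BGL}. Since
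\[
\tau g'^2=\tau\Big(\sum_ca_c\psi'(\lambda_c)\Big)^2\le\sum_c\lambda_c\psi'(\lambda_c)^2,
\]
we get $V_0\le\theta V_1$. Thus $A\le\theta D/I_1=xA_0$, where $x=D/D_0\le1$. The first fraction in (\ref{AD}) increases with $A$, so
\[
b\le\frac{x(A_0+rD_0)}{1+x(A_0+D_0)}\le b_0 . \qedhere
\]
\end{proof}

For $\mu_1=1.02$ \cite{Kov}, the condition $m\le1/\sqrt2$ holds up to $\delta\eta=0.69$. This includes the window width $0.5$ used by ATLAS.

The short-range correlations of \cite{BV} can also be included for long strings. In ensemble A, give a cluster of $k$ strings the normalised pair correlation function $\Lambda\rho^{\sqrt k}$, where now $\rho(x)=e^{-x/y_{\rm corr}}$ and $\Lambda\ge0$. Then
\begin{align*}
\Cov(n_F,n_B)&=m^2\Var S+m^2\Lambda\Big\langle\sum_ck_cJ_{\sqrt{k_c}}\Big\rangle,\\
\Var n_F-\Cov(n_F,n_B)&=m\av S+m^2\Lambda\Big\langle\sum_ck_c\big(I_{\sqrt{k_c}}-J_{\sqrt{k_c}}\big)\Big\rangle,
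\end{align*}
and $Q$ is the ratio of these two quantities. The product
\[
\alpha I_\alpha=\frac2{\delta\eta}\int_0^{\alpha\delta\eta}\Big(1-\frac x{\alpha\,\delta\eta}\Big)\rho(x)\,dx
\]
increases with $\alpha$. Lemma~\ref{ratio} then gives $\alpha(I_\alpha-J_\alpha)\ge I_1-J_1$ for $\alpha\ge1$. Together with $J_\alpha\le J_1$, this yields
\[
Q\le\frac{m(\omega_S+\Lambda J_1/f)}{1+m\Lambda(I_1-J_1)},\qquad
Q_0=\frac{m(\omega_N+\Lambda J_1)}{1+m\Lambda(I_1-J_1)} .
\]
By (\ref{omega}), $b\le b_0$ whenever $f(\omega_N-s\kappa)\ge\Lambda J_1$. For $\omega_M>\kappa$ this holds at all sufficiently large gaps.

\section{Summary and conclusions}

The effect of string fusion on the forward-backward multiplicity correlation has been determined at arbitrary string density and transverse profile. For long strings, fusion lowers $b$ when the scaled variance of the number of collisions exceeds $4-2\sqrt2$, and can raise it when this variance is below $1$. The exact threshold between these values remains open. For finite strings, $b$ is given by (\ref{exact}) and does not increase with the gap. Damping is guaranteed for $\mu_1\delta\eta\le1/\sqrt2$, which is the best possible constant, and for all windows if the string number is negative binomial. With a power-law hardness, $b$ tends to a non-zero limit at high $p_T$, and fusion multiplies the limit of $b/(1-b)$ by at least $1/f$.

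These statements concern whole classes of models, and no new fit to data has been made. The generator of \cite{KV} also correlates different dipole collisions through conservation laws. Such correlations lie outside ensembles A and B, and only the bound (\ref{floor}) allows for them.

\begin{thebibliography}{99}
\footnotesize
\bibitem{SF} M.A.~Braun and C.~Pajares, Phys. Lett. B {\bf 287}, 154 (1992).
\bibitem{Amelin} N.S.~Amelin, N.~Armesto, M.A.~Braun, E.G.~Ferreiro and C.~Pajares, Phys. Rev. Lett. {\bf 73}, 2813 (1994).
\bibitem{BP} M.A.~Braun and C.~Pajares, Eur. Phys. J. C {\bf 16}, 349 (2000), arXiv:hep-ph/9907332.
\bibitem{BKPV} M.A.~Braun, R.S.~Kolevatov, C.~Pajares and V.V.~Vechernin, Eur. Phys. J. C {\bf 32}, 535 (2004), arXiv:hep-ph/0307056.
\bibitem{ATLAS} ATLAS Collaboration, JHEP {\bf 07}, 019 (2012), arXiv:1203.3100.
\bibitem{ALICE} ALICE Collaboration, JHEP {\bf 05}, 097 (2015), arXiv:1502.00230.
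\bibitem{KV} V.~Kovalenko and V.~Vechernin, arXiv:1410.3884.
\bibitem{BV} S.~Belokurova and V.~Vechernin, arXiv:2311.05070.
\bibitem{BPV} M.A.~Braun, C.~Pajares and V.V.~Vechernin, Phys. Lett. B {\bf 493}, 54 (2000).
\bibitem{BR} W.~Broniowski and M.~Rohrmoser, arXiv:1904.06955.
\bibitem{Andronov} E.V.~Andronov, Theor. Math. Phys. {\bf 185}, 1383 (2015).
\bibitem{VK} V.V.~Vechernin and R.S.~Kolevatov, arXiv:hep-ph/0305136.
\bibitem{V17} V.V.~Vechernin, Teor. Mat. Fiz. {\bf 190}, 293 (2017).
\bibitem{ES} B.~Efron and C.~Stein, Ann. Statist. {\bf 9}, 586 (1981).
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Sec.~VIII.8.
\bibitem{Campbell} J.T.~Campbell, Proc. Edinburgh Math. Soc. {\bf 4}, 18 (1934).
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).
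\bibitem{Kov} V.N.~Kovalenko, arXiv:1211.6209.
\end{thebibliography}

\end{document}
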